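# A short proof of the minimax rate for sparse sliced inverse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Li, Huang and Liu studied estimation of the central space of a sparse Gaussian multiple index model. They obtained the rate $d\wedge k(d+\log(ep/k))/(n\lambda)$, with a lower bound that depends in part on a conjecture. We give a short, self-contained proof of both bounds. For the upper bound we threshold the rows of the matrix of slice means. This needs no concentration inequality for the SIR matrix, no sample splitting and no sin-theta theorem, and it removes the side conditions of the original theorem. The lower bound uses one explicit link and one change of measure. It needs no packing lemma, no differential geometry and no conjecture.

## 1. Setting and theorem

We use the model of [1], with the theorem numbering of its arXiv version. We observe $n$ independent copies of $(x,y)$, where
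$$x\sim N(0,I_p),\qquad z=V^\top x,\qquad y=f(z,\epsilon).$$
Here $V\in\mathbb R^{p\times d}$ satisfies $V^\top V=I_d$, the noise $\epsilon\sim N(0,1)$ is independent of $x$, and the link $f$ is unknown. The target is $P=VV^\top$. Put $\mu(y)=\mathbb E[z\mid y]$ and $\Lambda=\operatorname{Cov}\mu(y)$. There are three assumptions.

**Coverage.** For a fixed $\kappa>1$ and some $0<\lambda\le1/\kappa$,
$$\lambda I_d\preceq\Lambda\preceq\kappa\lambda I_d.\tag{1}$$

**Sliced stability.** There are constants $0<\gamma_1<1<\gamma_2$ and $\gamma_3,\vartheta>0$ with the following property. If intervals $I_1,\dots,I_H$ partition $\mathbb R$, and $\pi_h=\Pr(y\in I_h)$ satisfies $\gamma_1\le H\pi_h\le\gamma_2$ for all $h$, then
$$\frac1H\sum_h\operatorname{Cov}(\mu(y)\mid y\in I_h)\preceq\gamma_3H^{-\vartheta}\Lambda.\tag{2}$$
As is implicit in [1], $y$ has a continuous distribution, and upper bounds are uniform over links that share these constants.

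**Sparsity.** Let $V_j$ be the rows of $V$, and $V_{(j)}$ the same rows in order of decreasing norm. For some $q\in[0,2)$, with the convention $0^0=0$,
$$\max_j\ j\,\|V_{(j)}\|^q\le s.\tag{3}$$

The upper bound needs less than (2). Fix one $H\ge2$ and one $\gamma\in(0,\frac12]$. Call a partition into $H$ intervals *balanced* if $|H\pi_h-1|\le\gamma$ for all $h$. We use only
$$\frac1H\sum_h\operatorname{Cov}(\mu(y)\mid y\in I_h)\preceq\tfrac13\Lambda\quad\text{for every balanced partition.}\tag{2$'$}$$
This is the weak sliced stability of [4], for a single $H$. It follows from (2) with $\gamma=\min\{\frac12,1-\gamma_1,\gamma_2-1\}$ and any $H\ge(3\gamma_3)^{1/\vartheta}$.

Following [1, 6], define
$$L(u)=d+\log\frac{ep}u,\qquad u_*=\max\Big\{u\in(0,p]:\ u\Big(\frac{L(u)}{n\lambda}\Big)^{q/2}\le s\Big\},$$
$$k=\lceil u_*\rceil,\qquad \tau=\frac{L(k)}{n\lambda}.$$
Thus $k$ is the effective support size $k_{q,s}$ of [1], and $k\tau$ is the rate called $\epsilon_n^2$ there.

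**Theorem.**

**(a)** *Assume (1), (2′) and (3), with $H\le C_0d$ for some $C_0\ge1$. The estimator of Section 3 satisfies*
$$\mathbb E\|\hat P-P\|_F^2\le C\,(d\wedge k\tau),$$
*where $C$ depends only on $\kappa,\gamma,C_0,q$.*

**(b)** *Let $s\wedge p\ge d+1$ and $0<\lambda\le1/\kappa$. There is a link with $\Lambda=\lambda I_d$, satisfying (2) with $\vartheta=1$ and any $\gamma_1,\gamma_2$, such that*
$$\inf_{\hat P}\ \sup_{V\text{ satisfying }(3)}\mathbb E\|\hat P-P\|_F^2\ge c\,(1\wedge k\tau).$$
*The constants $\gamma_3$ and $c>0$ depend only on $d$ and $\kappa$.*

**(c)** *If moreover $s\wedge p\ge2d$ and $\lambda\le1/(2d)$, then (b) holds with $\gamma_3=4d$ and an absolute constant $c$.*

Part (a) contains Theorem 2 of [1]. With $q=0$ and $s=p$ it gives Theorem 1, since $d^2\le p$ and $d<p$ imply $p\le2(p-d)$.

For bounded $d$, parts (a) and (b) give the minimax rate $d\wedge k\tau$ for every $\lambda$, whenever the stability constants, which [1] leaves unspecified, admit the link in (b). This is the conclusion of Theorems 3–8 of [1]. A nondegeneracy condition such as $s\wedge p\ge d+1$ is tacit there: if $p=d$ the risk is zero, and if $q=0$ and $s=d$ only finitely many subspaces are possible.

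The link in (c) satisfies (2′) with $H=12d$. So in the range of (c) the rate is sharp uniformly in $d$ whenever $k\tau\le1$.

## 2. Previous work and what is new

Sliced inverse regression (SIR) is due to Li [9]. The best previous results on this problem that I know are the following.

- **Lin, Li, Huang and Liu [1]** prove (a) when $d^2\le k$, $n\lambda\le e^p$ and $k\tau$ is small. Their estimator splits the sample and searches all supports of size $k$. Its analysis rests on the concentration "key lemma" of Lin, Zhao and Liu [2] and on the aggregation argument of Cai, Ma and Wu [6].

  Their lower bound uses a Grassmannian packing and a differential-geometric lifting lemma. It covers $d=1$, and bounded $d$ with $\lambda$ bounded below. Other $\lambda$ require their Conjecture 1. They show that the fast diagonal thresholding estimator DT-SIR of [2] is optimal when $d=1$, $q=0$ and $s=O(p^{1-\delta})$.

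- **Huang, Tian and Lin [4]** allow $d$ to grow. They extend the key lemma to weak sliced stability. They prove unconditional lower bounds for $\lambda\lesssim d^{-8.1}$, by analysing a Kullback–Leibler divergence that has no closed form, together with its derivatives.

- **Lin, Zhao and Liu [3]** obtain the rate $s\log p/(n\lambda)$ by a Lasso method, for general covariance, bounded $d$ and $n\lambda=p^\alpha$ with $\alpha>1/2$. **Tan, Shi and Yu [5]** obtain minimax rates in a related model with fixed $d$.

The proof below makes three simplifications.

1. It works with the $p\times H$ matrix $M$ of slice means, not with the SIR matrix $MM^\top$. The loss is bounded deterministically by the error in estimating the conditional mean of $M$. A variance computation then replaces the key lemma, and row thresholding replaces aggregation.
2. The link in the lower bound is chosen so that data processing alone gives the sharp divergence bound.
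3. A product prior and one moment generating function replace the packing lemmas, the lifting lemma and Fano's inequality. Both terms of the rate, and all $q$, are handled at once.

The result is also stronger. The three side conditions of [1] disappear, DT-SIR attains the upper bound for all $d$ and $q$, and the uniform lower bound reaches $\lambda=1/(2d)$. As in the arXiv version of [1], the covariance of $x$ is the identity. The other covariances considered in the journal version are not treated.

Several ingredients are borrowed. Conditioning on the cut points appears in [2]. The thresholding inequality is in the style of Donoho and Johnstone [8], and [6] reduces sparse PCA to row thresholding. Discretising a noisy copy of $z$ and adding uniform noise follows [4]. The matrices $V_\omega$ below are a variant of the local Stiefel embedding of Vu and Lei [7]. No result of these papers is used in the proofs.

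We need two consequences of the definition of $k$:
$$(k-1)\tau^{q/2}\le s,\qquad\text{and}\qquad s\le k\tau^{q/2}\ \text{ if }k<p.\tag{4}$$
The first holds because $k-1<u_*\le k$ and $L$ is decreasing. For the second, every $u\in(k,p]$ violates the inequality defining $u_*$; let $u\downarrow k$.

## 3. The upper bound

### The estimator

If $n<4H$, output any fixed projection of rank $d$. Otherwise put
$$m=\lfloor(n+1)/H\rfloor-1,\qquad N=Hm\ge n/2.$$
Sort the first $H(m+1)-1$ observations by $y$. The responses of ranks $m+1,2(m+1),\dots,(H-1)(m+1)$ cut $\mathbb R$ into intervals $I_1,\dots,I_H$, each with $m$ observations in its interior. Let $\bar x_h$ be the mean of the corresponding $m$ predictors, and set
$$M=H^{-1/2}(\bar x_1,\dots,\bar x_H)\in\mathbb R^{p\times H},\qquad t^2=\frac{2H+4\log(p/k)}N.$$
Define $\hat\Theta$ row by row by $\hat\Theta_j=M_j\mathbf 1\{\|M_j\|>2t\}$. Let $\hat P$ be a rank-$d$ orthogonal projection minimising $\|(I-\hat P)\hat\Theta\|_F$, that is, the projection onto $d$ leading eigenvectors of $\hat\Theta\hat\Theta^\top$.

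Since $\|M_j\|^2=(MM^\top)_{jj}$, this is DT-SIR with the cut observations left out.

Below, $C$ denotes constants depending only on $\kappa,\gamma,C_0,q$.

### Step 0. Sparsity

We claim that
$$d\,(1\wedge\tau)\le\sum_j\big(\|V_j\|^2\wedge\tau\big)\le\frac2{2-q}\,k\tau.\tag{5}$$
The first inequality holds because $\|V_j\|\le1$ and $\sum_j\|V_j\|^2=d$.

For the second, the $k$ largest rows contribute at most $k\tau$. Suppose $k<p$. If $q=0$, the other rows vanish by (3) and (4). If $q>0$, then (3) and (4) give $\|V_{(j)}\|^2\le\tau(k/j)^{2/q}$, so the other rows contribute at most
$$\tau\int_k^\infty(k/u)^{2/q}\,du=\frac q{2-q}\,k\tau .$$

The loss never exceeds $2d$, so it suffices to bound the risk by $Ck\tau$. If $\tau>1/(4C_0)$, then (5) gives $d\le Ck\tau$ and we are done. Assume therefore that $\tau\le1/(4C_0)$. Then $n\ge d/\tau\ge4H$, and (5) gives $d\le Ck$. Hence
$$t^2\le C\lambda\tau,\qquad\frac{dH+H^2+k}N\le\frac{Cdk}n\le C\lambda k\tau.\tag{6}$$

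### Step 1. Condition on the slices

Let $\mathcal G$ record which observations are the cut points, their responses, and the slice containing each other observation. This information constrains each remaining observation separately, by a condition $y_i\in I_h$. So, given $\mathcal G$, these observations are independent, and those in slice $h$ have the law of $(x,y)$ given $y\in I_h$.

Put $\mu_h=\mathbb E[z\mid y\in I_h]$ and $A=H^{-1/2}(\mu_1,\dots,\mu_H)$. Decompose
$$M=\Theta+VD+W,\qquad \Theta=VA,\quad D=V^\top M-A,\quad W=(I-P)M.$$
The vector $(I-P)x$ is independent of $(z,y)$. Thus, given $\mathcal G$, the columns of $W$ are independent $N(0,(I-P)/N)$ vectors, and its rows satisfy
$$N\|W_j\|^2\sim(1-P_{jj})\chi^2_H.\tag{7}$$

Until Step 4, suppose that the partition is balanced, so that $\frac12\le H\pi_h\le\frac32$. By the law of total variance,
$$\Lambda=\sum_h\pi_h\mu_h\mu_h^\top+\sum_h\pi_h\operatorname{Cov}(\mu(y)\mid y\in I_h).$$
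By (2′), the second sum is at most $\Lambda/2$. So the first lies between $\Lambda/2$ and $\Lambda$. Since $AA^\top=H^{-1}\sum_h\mu_h\mu_h^\top$, we get
$$\tfrac13\lambda I_d\preceq AA^\top\preceq2\kappa\lambda I_d.\tag{8}$$
Column $h$ of $\sqrt H D$ is a centred mean of $m$ independent vectors. Therefore
$$\mathbb E[\|D\|_F^2\mid\mathcal G]\le\frac1{Hm}\sum_h\mathbb E[\|z\|^2\mid y\in I_h]\le\frac2m\,\mathbb E\|z\|^2=\frac{2dH}N.\tag{9}$$

### Step 2. From the matrix to the subspace

By the definition of $\hat P$, and because $(I-P)\Theta=0$,
$$\|(I-\hat P)\hat\Theta\|_F\le\|(I-P)\hat\Theta\|_F\le\|\hat\Theta-\Theta\|_F.$$
Hence $\|(I-\hat P)\Theta\|_F\le2\|\hat\Theta-\Theta\|_F$. With (8), this gives
$$\|\hat P-P\|_F^2=2\|(I-\hat P)V\|_F^2\le\frac6\lambda\|(I-\hat P)VA\|_F^2\le\frac{24}\lambda\|\hat\Theta-\Theta\|_F^2.\tag{10}$$

### Step 3. Thresholding

Put $e_j=(\|M_j-\Theta_j\|-t)_+$. Then
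$$\|\hat\Theta_j-\Theta_j\|\le3\,(\|\Theta_j\|\wedge t)+2e_j.\tag{11}$$
Indeed, if row $j$ is deleted, the error is $\|\Theta_j\|$, which is at most $3t+e_j$. If it is kept, the error is at most $t+e_j$, and $2t<\|\Theta_j\|+t+e_j$ gives $t\le(\|\Theta_j\|\wedge t)+e_j$.

Next, $e_j\le\|V_jD\|+(\|W_j\|-t)_+$, and $\sum_j\|V_jD\|^2=\|D\|_F^2$. Using (7), the bound $u_+\le2e^{u/4}$ and the identity $\mathbb Ee^{\chi_H^2/4}=2^{H/2}$, we obtain
$$\mathbb E[(\|W_j\|-t)_+^2\mid\mathcal G]\le\frac1N\mathbb E(\chi_H^2-Nt^2)_+\le\frac2N\,2^{H/2}e^{-Nt^2/4}\le\frac{2k}{Np}.$$
Square (11), sum over $j$, and use (8) and (9):
$$\mathbb E[\|\hat\Theta-\Theta\|_F^2\mid\mathcal G]\le27\sum_j\big(2\kappa\lambda\|V_j\|^2\wedge t^2\big)+\frac{24(dH+k)}N.$$
By (5) and (6), this is at most $C\lambda k\tau$. By (10), balanced partitions contribute at most $Ck\tau$ to the risk.

### Step 4. Unbalanced partitions

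Let $\eta$ be the probability that the partition is unbalanced. Each $\pi_h$ is a sum of $m+1$ uniform spacings, so it has the $\mathrm{Beta}(a,b)$ law with $a=m+1$ and $b=(H-1)a\ge a$. Its mean is $1/H$, its variance is at most $1/(H^2m)$, and its kurtosis is
$$3+\frac{6[(a-b)^2(a+b+1)-ab(a+b+2)]}{ab(a+b+2)(a+b+3)}\le3+\frac6a\le6.$$
So $\mathbb E(H\pi_h-1)^4\le6/m^2$. Markov's inequality and a union bound give $\eta\le6H/(\gamma^4m^2)$, and hence
$$\eta\le\sqrt\eta\le\frac{\sqrt{6H}}{\gamma^2m}.$$

Now consider a deterministic partition with all $\pi_h=1/H$. For every unit vector $\beta$, Jensen's inequality gives $(\beta^\top\mu_h)^4\le H\,\mathbb E(\beta^\top z)^4=3H$. So $\|\mu_h\|^2\le\sqrt{3H}$, and taking the trace in (8) gives $d\lambda\le3\sqrt{3H}$.

By these two bounds and (6), unbalanced partitions contribute at most
$$2d\eta\le\frac{26H^2}{\gamma^2N\lambda}\le Ck\tau.$$
This proves (a). ∎

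## 4. The lower bound

We prove (b) and (c) together.

### Step 1. The link

Cut $\mathbb R$ into $r$ intervals of standard Gaussian measure $1/r$. Let $\psi(u)$ be the Gaussian conditional mean of the interval containing $u$, and put $v_r=\mathbb E\psi(G)^2$ for $G\sim N(0,1)$. Then $v_2=2/\pi$. By martingale convergence, $v_r\to1$ along powers of 2.

Split $\{1,\dots,d\}$ into $b$ blocks of equal size and put $\rho^2=b\lambda/v_r$, with the following choices.

- For (b), take $b=1$ and $r=r(\kappa)$ with $v_r\ge\kappa^{-1/2}$. Then $\rho^2\le\kappa^{-1/2}<1$.
- For (c), take $b=d$ and $r=2$. Then $\rho^2\le\pi/4$.

Let $\xi\sim N(0,I_d)$, a uniformly chosen block $J$, and $U\sim\mathrm{Unif}[0,1)$ be independent. They can be realised jointly as a measurable function of $\epsilon$. Put
$$\zeta=\rho z+\sqrt{1-\rho^2}\,\xi\sim N(0,I_d).$$
The label $\big(J,(\psi(\zeta_j))_{j\in J}\big)$ is uniform on $K=br^{d/b}$ values. Number these $0,\dots,K-1$, and let $y$ be the number of the label plus $U$. Then $y$ is uniform on $[0,K)$.

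*Coverage.* Since $\mathbb E[z\mid\zeta,J,U]=\rho\zeta$, the $j$th coordinate of $\mu(y)$ is $\rho\,\psi(\zeta_j)\mathbf 1\{j\in J\}$. Hence $\Lambda=(\rho^2v_r/b)I_d=\lambda I_d$.

*Stability.* Fix $\beta\in\mathbb R^d$. The function $\beta^\top\mu$ takes a constant value $w_i$ on each step $[i,i+1)$, and $\sum_iw_i^2=K\beta^\top\Lambda\beta$. A slice that meets only one step has conditional variance zero. For any other slice, the conditional variance is at most the sum of $w_i^2$ over the steps it meets. Each step meets at most two slices of this second kind. So the conditional variances sum to at most $2K\beta^\top\Lambda\beta$. This is (2) with $\vartheta=1$ and $\gamma_3=2K$. In case (c), $2K=4d$.

*Divergence.* Let $Q_V$ be the law of $(x,y)$. This pair is a fixed function of $(x,J,U,\zeta_J)$. The law of $(x,J,U)$ does not depend on $V$, and given these variables, $\zeta_J\sim N(\rho(V^\top x)_J,(1-\rho^2)I)$. By data processing,
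$$\mathrm{KL}(Q_V\|Q_{V'})\le\frac{\rho^2\,\mathbb E\|((V-V')^\top x)_J\|^2}{2(1-\rho^2)}=\frac{\lambda\|V-V'\|_F^2}{2v_r(1-\rho^2)}\le C_1\lambda\|V-V'\|_F^2.\tag{12}$$
Here $C_1\ge1$ depends only on $\kappa$ in case (b), and $C_1=4$ works in case (c).

### Step 2. The subspaces

Let $\ell$ be the largest integer with $\ell\le k$ and $d+\ell\le\max\{s\wedge p,\,k-1\}$. Then $1\le\ell\le p-d$ and $k\le\ell+d+1$. In case (c) we also have $\ell\ge k\wedge d$. Therefore
$$k\le(d+2)\ell\ \text{ in case (b)},\qquad k\le3\ell\ \text{ in case (c)}.\tag{13}$$
Put $g=\lfloor(p-d)/\ell\rfloor\ge1$ and $\Delta=\max\{d,\log g\}$. Since $p\le d+\ell(g+1)\le k(d+2)g$,
$$L(k)\le d+1+\log(d+2)+\log g\le5\Delta.\tag{14}$$

Fix $\ell$ disjoint groups of $g$ rows in a $(p-d)\times d$ matrix. Draw a random matrix $\omega$ as follows. Independently in each group, choose one row uniformly and fill it with independent uniform signs. All other entries are zero. Define
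$$\delta^2=\frac{1\wedge\ell\tau}{100C_1},\qquad B_\omega=\frac{\delta\,\omega}{\sqrt{\ell d}},\qquad R_\omega=(I_d-B_\omega^\top B_\omega)^{1/2},$$
$$V_\omega=\begin{pmatrix}R_\omega\\B_\omega\end{pmatrix},\qquad V_0=\begin{pmatrix}I_d\\0\end{pmatrix}.$$
Then $\|B_\omega\|_F=\delta\le0.1$ and $V_\omega^\top V_\omega=I_d$.

Each $V_\omega$ satisfies (3). It has $d$ rows of norm at most 1, then $\ell$ rows of squared norm $\delta^2/\ell\le1\wedge\tau$, and no other nonzero rows. So it suffices that $d\le s$ and $(d+\ell)(1\wedge\tau)^{q/2}\le s$. The latter follows from the choice of $\ell$ and (4).

Since $1-\sqrt{1-u}\le u$ on $[0,1]$, we have $\|I_d-R_\omega\|_F\le\|B_\omega^\top B_\omega\|_F\le\delta^2$. Consequently
$$\|V_\omega-V_0\|_F^2\le2\delta^2,\qquad\|B_\omega R_\omega-B_\omega\|_F\le\delta^3.\tag{15}$$

The lower left block of $P_\omega=V_\omega V_\omega^\top$ is $B_\omega R_\omega$. Given any estimator $\hat P$, choose $\hat\omega$ among the possible values of $\omega$ so that $B_{\hat\omega}$ is nearest to the lower left block of $\hat P$. By the triangle inequality and (15),
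$$\|B_{\hat\omega}-B_\omega\|_F\le2\|\hat P-P_\omega\|_F+2\delta^3.\tag{16}$$

### Step 3. A change of measure

Let $\mathbb Q$ be the joint law of $\omega$ and a sample of size $n$ from $Q_{V_\omega}$. Let $\mathbb Q_0$ be the joint law of $\omega$ and an independent sample of size $n$ from $Q_{V_0}$. By (12), (15) and (14),
$$\mathrm{KL}(\mathbb Q\|\mathbb Q_0)\le2C_1n\lambda\delta^2\le\ell L(k)/50\le0.1\,\ell\Delta.$$

Under $\mathbb Q_0$, the matrices $\hat\omega$ and $\omega$ are independent. In each group their nonzero rows are in the same position with probability $1/g$. So, with $\theta=\Delta/d$ and the entrywise inner product,
$$\mathbb E_{\mathbb Q_0}e^{\theta\langle\hat\omega,\omega\rangle}=\Big(1-\frac1g+\frac{(\cosh\theta)^d}g\Big)^\ell\le e^{0.7\,\ell\Delta}.$$
To check the inequality, note that if $\Delta=d$, the bracket is at most $(\cosh1)^d\le e^{d/2}$. If $\Delta=\log g$, it is at most $1+e^\Delta/g=2\le e^{0.7\Delta}$, since $\Delta\ge1$.

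Jensen's inequality gives the Gibbs bound $\mathbb E_{\mathbb Q}F\le\mathrm{KL}(\mathbb Q\|\mathbb Q_0)+\log\mathbb E_{\mathbb Q_0}e^F$ for bounded $F$. Taking $F=\theta\langle\hat\omega,\omega\rangle$ yields $\mathbb E_{\mathbb Q}\langle\hat\omega,\omega\rangle\le0.8\,\ell d$. Since $\|\omega\|_F^2=\|\hat\omega\|_F^2=\ell d$, this means
$$\mathbb E_{\mathbb Q}\|B_{\hat\omega}-B_\omega\|_F^2\ge0.4\,\delta^2.$$
Squaring (16) gives $0.4\,\delta^2\le8\,\mathbb E_{\mathbb Q}\|\hat P-P_\omega\|_F^2+8\delta^6$. As $\delta\le0.1$,
$$\mathbb E_{\mathbb Q}\|\hat P-P_\omega\|_F^2\ge\frac{\delta^2}{25}=\frac{1\wedge\ell\tau}{2500\,C_1}.$$
The maximum risk is at least this average. With (13), this proves (b) and (c). ∎

## 5. Why the conjecture had to be avoided

This section is not needed for the theorem. Conjecture 1 of [1] asks, for every small $\lambda$, for an additive model $y=F(z)+\epsilon$ that satisfies (1) and has $\|\nabla F\|\le C\sqrt\lambda$, with $C$ independent of $\lambda$.

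**Proposition.** *For $d\ge2$, the gradient bound forces the smallest eigenvalue of $\Lambda$ to be $O(\lambda^2)$ as $\lambda\to0$. Hence the conjecture is false for $d\ge2$.*

*Proof.* Write $F$ for $F(z)$, and shift it so that $\mathbb EF=0$. Since $d\ge2$, there is a unit vector $\beta$ orthogonal to $\mathbb E[zF]$. Let $\phi$ be the standard normal density, and put $T(y,u)=e^{yu-u^2/2}-1-yu$. Direct integration gives $\int T(y,u)^2\phi(y)\,dy=e^{u^2}-1-u^2$.

Let $\nu$ be the density of $y$. With expectations taken over $z$ only, Jensen's inequality and the choice of $\beta$ give
$$\nu(y)=\phi(y)\,\mathbb Ee^{yF-F^2/2}\ge\phi(y)e^{-\mathbb EF^2/2},\qquad \nu(y)\,\beta^\top\mu(y)=\phi(y)\,\mathbb E[\beta^\top z\;T(y,F)].$$
By Cauchy–Schwarz,
$$\beta^\top\Lambda\beta\le e^{\mathbb EF^2/2}\;\mathbb E[e^{F^2}-1-F^2].$$
The Gaussian concentration inequality $\Pr(|F|>u)\le2e^{-u^2/(2C^2\lambda)}$ gives $\mathbb EF^{2i}\le2\,i!\,(2C^2\lambda)^i$. So the right side is $O(\lambda^2)$. ∎
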